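# Ferromagnetism of Zigzag Edges in the Half-Filled Hubbard Model on the Honeycomb Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that zigzag edges of the honeycomb lattice are ferromagnetic in the ground state of the half-filled Hubbard model, for every sufficiently small repulsion $U>0$. In triangular flakes the outermost spins have long-range order, and the edge carries spin exactly $1/6$ per unit cell. In zigzag ribbons an arbitrarily weak edge field produces an edge magnetization that is bounded below independently of the field, once the width tends to infinity. No projection onto the edge band is made. The proof combines Lieb's theorem on the total spin with an interior estimate: at distance $R$ from an arbitrary boundary, ground-state expectations of even local observables depend on the boundary only up to $O(R^{-2+\delta})$. This estimate also shows that the infinite lattice has a unique ground state. It is derived from the Schwinger–Dyson equation and a translation-invariant multi-scale integration, without any expansion at the boundary.

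## 1. Introduction

### 1.1. Introduction

At weak coupling the half-filled Hubbard model on the honeycomb lattice is a semimetal without magnetic order. Giuliani and Mastropietro [GM] proved this under periodic boundary conditions. A zigzag edge is expected to behave differently, because it supports a flat band of zero-energy states over one third of its Brillouin zone. In 1996 Fujita, Wakabayashi, Nakada and Kusakabe [FWNK] predicted by a mean-field calculation that weak repulsion polarizes this band. The prediction is known as edge magnetism of graphene, and it is supported by density functional and quantum Monte Carlo calculations [SCL], [F+]. To our knowledge it has not been proved for the Hubbard Hamiltonian at any fixed $U>0$. We give a proof for all sufficiently small $U>0$.

We first recall what is known. Lieb's theorem [L] determines the total spin of a bipartite Hubbard system from the difference between the sizes of its sublattices. When this difference is proportional to the volume, long-range order follows [SQT]. For a triangular zigzag flake it is only proportional to the perimeter, and the theorem does not say where the spin is located. It could be spread over the interior with vanishing density. Fernández-Rossier and Palacios [FP] found numerically that it lies at the edge.

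The closest earlier work is that of Karimi and Affleck [KA]. They argued for edge magnetism from Lieb's theorem, and they proved that the interaction *projected onto the edge band* has a fully polarized ground state. Semenoff [S] obtained full polarization for a large class of interactions at *first order* of degenerate perturbation theory. These results do not control the Hubbard model at fixed $U$ as the sample grows, since no gap separates the edge band from the bulk.

Convergent expansions have been developed for some fermionic systems with boundary, see for instance [A], [AMP]. They do not apply to a flat band, on which the interaction is the only energy scale. We therefore make no expansion at the edge. We prove instead that no boundary can store a significant amount of spin in the interior. The spin supplied by Lieb's theorem must then stay near the edge.

The proof uses several known tools. The irrelevance of quartic terms and the protection of the Dirac points by symmetry are as in [GM]. We organize the multi-scale integration as an induction with weighted norms, as in [K] and [GMR], using the tree formula of [BK], [AR], [SW]. Between consecutive scales we use Polchinski's equation [P]. The description of its flow by a noisy copy of the original field is familiar for bosons [BBD], and a Grassmann version of the stochastic flow appears in [DFG]. Apart from the main theorems, the new points are the following.

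1. We evaluate the effective observables of the translation-invariant model in an arbitrary ground state of a different Hamiltonian. The anticommutation relations give the low-energy fields their correct size in every such state. The error obeys a linear integral inequality whose source is supported where the two Hamiltonians differ.
2. We show that the energy gained from an edge field does not depend on the distant parts of the sample. This transfers the result from flakes to ribbons, whose total spin is zero.

Our results concern zero temperature and small $U$. We construct a ferromagnetic ground state of the half-plane, but we do not classify all its ground states. For ribbons we obtain a lower bound on the spontaneous magnetization.

Section 2 sets up the functionals and their expectations. Section 3 contains the multi-scale integration. Section 4 proves the interior estimate, and Section 5 applies it to edges. Appendix A concerns Lieb's theorem and Appendix B the non-interacting half-plane.

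### 1.2. The model and the main results

We realize the honeycomb lattice as
$$\mathbb L:=\{x\in\mathbb Z^3: x_1+x_2+x_3\in\{0,1\}\},$$
with the maximum norm $|x|$. The sublattices $A$ and $B$ consist of the sites with coordinate sum $1$ and $0$ respectively. The neighbors of $y\in B$ are $y+e_1,y+e_2,y+e_3$. For finite $\Lambda\subset\mathbb L$ let
$$H_\Lambda:=-\sum_{\substack{x,y\in\Lambda\\ \text{neighbors}}}\ \sum_{\sigma\in\{\uparrow,\downarrow\}}c^*_{x\sigma}c_{y\sigma}+U\sum_{x\in\Lambda}\mathsf v_x,\qquad \mathsf v_x:=(n_{x\uparrow}-\tfrac12)(n_{x\downarrow}-\tfrac12),$$
where the first sum runs over ordered pairs and $n_{x\sigma}=c^*_{x\sigma}c_{x\sigma}$. The spin at $x$ is $\mathbf S_x$, with $S^3_x=(n_{x\uparrow}-n_{x\downarrow})/2$. We write $S^3(\Lambda):=\sum_{x\in\Lambda}S^3_x$. A *half-filled ground state* is a state of lowest energy among those with $|\Lambda|$ electrons.

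Let $n$ be odd and set $d(x):=\min\{x_1,x_2,x_3+n\}$. The triangular zigzag flake with $n$ hexagons on each side is
$$T_n:=\{x\in\mathbb L:d(x)\ge0\}\setminus\{(0,0,1),\,(n+1,0,-n),\,(0,n+1,-n)\}.$$
It has $(n^2+5n)/2$ sites in $A$ and $(n+1)(n+2)/2$ sites in $B$. By Lieb's theorem, for $U>0$ its half-filled ground states form one multiplet of spin $(n-1)/2$. Let $\omega_n$ be the member with $S^3(T_n)=(n-1)/2$.

Let $\partial_0T_n$ be the set of the $3n$ outermost atoms, that is, the $A$-sites with $d(x)=0$. For integers $R\ge1$ let $\partial_RT_n:=\{x\in T_n:d(x)<R\}$. Define
$$\mu_R(U):=\liminf_{n\to\infty,\ n\text{ odd}}\frac{\omega_n(S^3(\partial_RT_n))}{3n}\qquad(R\ge0).$$

Fix $\delta\in(0,1/2]$. In the following statements $U_0\in(0,1]$ and $C$ are constants depending only on $\delta$.

**Theorem 1.1.** *Let $0<U\le U_0$.*

1. *$|\omega_n(S_x^3)|\le C(1+d(x))^{-2+\delta}$ for all odd $n$ and all $x\in T_n$.*
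2. *$|\mu_R(U)-\frac16|\le CR^{-1+\delta}$ for all $R\ge1$.*
3. *$\mu_0(U)\ge\frac1{10}$, and $\lim_{U\downarrow0}\mu_0(U)=\frac{\sqrt3}{2\pi}-\frac16\approx0.109$.*
4. *For any half-filled ground states $\omega_n'$ of $H_{T_n}$,*
$$\liminf_{n\to\infty,\ n\text{ odd}}\frac1{(3n)^2}\sum_{x,y\in\partial_0T_n}\omega_n'(\mathbf S_x\cdot\mathbf S_y)\ge\frac1{100}.$$

The zigzag ribbon of width $W$ and length $L$ is
$$\Lambda=\Lambda_{W,L}:=\{x\in\mathbb L:0\le x_1<W,\ 1\le x_2\le L\}.$$
Its sublattices have equal size. Set $\partial_0\Lambda:=\{x\in\Lambda\cap A:x_1=0\}$, and $\partial_R\Lambda:=\{x\in\Lambda:x_1<R\}$ for $R\ge1$.

**Theorem 1.2.** *Let $0<U\le U_0$, $R\ge0$, $W\ge16(R+2)$ and $0<\lambda\le1$. Let $\omega_{W,L,\lambda}$ be any half-filled ground state of $H_\Lambda-\lambda S^3(\partial_R\Lambda)$. Then*
$$\liminf_{L\to\infty}\frac{\omega_{W,L,\lambda}(S^3(\partial_R\Lambda))}L\ge\mu_R(U)-\frac{C}{\lambda W^{1/12}}.$$
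*In particular, taking $R=0$, the outermost atoms have spontaneous magnetization*
$$\liminf_{\lambda\downarrow0}\ \liminf_{W\to\infty}\ \liminf_{L\to\infty}\frac{\omega_{W,L,\lambda}(S^3(\partial_0\Lambda))}L\ge\frac1{10}.$$

For infinite $\Lambda$ and local $O$, the commutator $[H_\Lambda,O]$ is a finite sum. A state $\omega$ is a *ground state* if $\omega(O^*[H_\Lambda,O])\ge0$ for all local $O$.

**Corollary 1.3.** *For $0<U\le U_0$ the half-plane $\{x\in\mathbb L:x_1\ge0\}$ has a ground state $\omega$ that is invariant under translations along the edge and satisfies*
$$|\omega(S^3_x)|\le C(1+x_1)^{-2+\delta},\qquad\sum_{x:\ x_1\ge0,\ x_2=0}\omega(S^3_x)=\frac16 .$$

To state the interior estimate we need a general notion of boundary condition. A *ground-state system* consists of

- a representation of the operators $c_{x\sigma}$, $x\in\mathbb L$, on a Hilbert space;
- a self-adjoint operator $H\ge0$ such that each $[H,c_{x\sigma}]$, as a form on the domain of $H$, is bounded;
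- a unit vector $\Omega$ with $H\Omega=0$.

Its state is $\omega(O)=(\Omega,O\Omega)$. Its *defect* relative to the coupling $U$ is
$$\mathfrak d(x):=\max_\sigma\|[H,c_{x\sigma}]-[H_{\mathbb L},c_{x\sigma}]\|.$$
Any even Hamiltonian on a finite set gives such a system. One subtracts its lowest eigenvalue on Fock space, takes a corresponding eigenvector, and leaves all other sites empty.

**Theorem 1.4.** *Let $|U|\le U_0$, $z\in\mathbb L$ and $R\ge1$. Let $\omega,\omega'$ be the states of two ground-state systems whose defects are at most $K$ everywhere and at most $\varepsilon$ on $\{|x-z|\le R\}$. If $O$ is an even observable supported in $\{|x-z|\le r_0\}$, then*
$$|\omega(O)-\omega'(O)|\le C(\delta,r_0)\,\|O\|\,\big((1+K)R^{-2+\delta}+\varepsilon R^3\big).$$
*For odd $O$ the same holds with $R^{-1+\delta}$ in place of $R^{-2+\delta}$.*

**Corollary 1.5.** *For $|U|\le U_0$ the Hubbard model on $\mathbb L$ has exactly one ground state.*

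**Remark 1.6.** Spin $1/6$ corresponds to $1/3$ Bohr magneton per unit cell. This value does not depend on $U$. By Corollary 1.5 the bulk state is invariant under spin rotations, so the symmetry is broken only at the edge.

**Remark 1.7.** The exponent $2$ in Theorem 1.4 cannot be increased. At $U=0$ the polarized edge band already has a spin density of order $x_1^{-2}$, by (B.1).

## 2. Formulation

We fix an integer $p\ge20/\delta$. A scale ratio $M\ge2$ will be fixed in Subsection 3.3.

### 2.1. Majorana operators

Let $\zeta_x=1$ on $A$ and $\zeta_x=i$ on $B$. Define self-adjoint operators $\gamma_a$, $a=(x,\alpha)\in\mathbb L\times\{1,2,3,4\}$, by
$$c_{x\uparrow}=\zeta_x(\gamma_{x1}+i\gamma_{x2})/\sqrt2,\qquad c_{x\downarrow}=\zeta_x(\gamma_{x3}+i\gamma_{x4})/\sqrt2 .$$
Then $\gamma_a\gamma_{a'}+\gamma_{a'}\gamma_a=\delta_{aa'}$, and therefore
$$\Big\|\sum_af_a\gamma_a\Big\|\le\|f\|_{\ell^2}.\tag{2.1}$$
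In these variables
$$H_{\mathbb L}=\frac12\sum_{a,a'}h_{aa'}\gamma_a\gamma_{a'}-U\sum_x\gamma_{x1}\gamma_{x2}\gamma_{x3}\gamma_{x4},$$
where $h_{x\alpha,y\alpha}=-h_{y\alpha,x\alpha}=-i$ for neighbors $x\in A$, $y\in B$, and all other entries vanish. For a ground-state system we set
$$b_a:=[H_{\mathbb L},\gamma_a]-[H,\gamma_a],$$
so that $\|b_{x\alpha}\|\le2\mathfrak d(x)$.

### 2.2. Functionals and their norms

Space-time points are $X=(\tau,x,\alpha)$ with $\tau\in\mathbb R$. We write $\int dX=\int d\tau\sum_{x,\alpha}$ and $|X-X'|=|\tau-\tau'|+|x-x'|$. A *functional* is a formal sum
$$F(\psi)=\sum_{n\ge0}\int F^{(n)}(dX_1,\dots,dX_n)\,\psi(X_1)\cdots\psi(X_n)$$
in anticommuting symbols $\psi(X)$. Its kernels $F^{(n)}$ are antisymmetric, locally finite complex measures. The left derivative $\partial_XF$ is a measure in $X$, which we write as if it had a density. For an operator $P$, the functional $F\circ P$ is obtained by substituting $P\psi$ for $\psi$.

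Put
$$\ell_j:=M^{j-1},\qquad w_j(X_1,\dots,X_n):=\big(1+\operatorname{diam}\{X_1,\dots,X_n\}/\ell_j\big)^p\qquad(j\ge0).$$
The weight of a union of two intersecting sets is at most the product of their weights. We use two types of functionals.

- An *extensive* functional is even and has no constant term. For it, $|F^{(n)}|_j$ is the least $m$ such that the first marginal of $w_j|F^{(n)}|$ is at most $m\,dX$.
- A *local* functional is even or odd. For it, $|F^{(n)}|_j:=\int w_j(Z,X_1,\dots,X_n)\,d|F^{(n)}|$, where $Z=(0,z,1)$ and $z$ is a fixed site.

In both cases
$$\|F\|_{\nu,j}:=\sum_{n\ge1}\nu^n|F^{(n)}|_j .$$
The constant term is not included. The interaction is the extensive functional
$$V_0(\psi):=-U\int d\tau\sum_x\psi(\tau,x,1)\psi(\tau,x,2)\psi(\tau,x,3)\psi(\tau,x,4).$$

### 2.3. The covariances

Let $D:=\partial_\tau+h$. Its inverse has the antisymmetric kernel
$$\mathcal C(\tau)=e^{-\tau h}1_{h>0}\quad(\tau>0),\qquad\mathcal C(\tau)=-e^{-\tau h}1_{h<0}\quad(\tau<0).$$
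At equal times, every kernel is given the mean of its two one-sided limits.

The operator $D^*D=-\partial_\tau^2+h^2$ is the scalar Fourier multiplier $k_0^2+|e^{ik_1}+e^{ik_2}+e^{ik_3}|^2$. Here $k_0\in\mathbb R$, and $k\in(\mathbb R/2\pi\mathbb Z)^3$ is taken modulo real multiples of $(1,1,1)$. This symbol vanishes only at $(0,\pm k_F)$, where $k_F=(0,2\pi/3,-2\pi/3)$, and both zeros are non-degenerate minima. Fix $e_*>0$ so small that $\{D^*D\le4e_*\}$ consists of two disjoint small neighborhoods of these points.

Fix a smooth non-increasing function $\chi$ that equals $1$ on $(-\infty,e_*]$ and $0$ on $[2e_*,\infty)$. Set $\chi_0=P_0=1$ and
$$\chi_j:=\chi(\ell_j^2D^*D),\qquad P_j:=\chi(\ell_j^2D^*D/2)\qquad(j\ge1),$$
$$g_j:=\chi_j-\chi_{j+1},\qquad G_j:=g_j\,\mathcal C\qquad(j\ge0).$$
The supports of the symbols give
$$P_i\chi_j=\chi_j,\quad P_iG_j=G_j\quad(i\le j),\qquad P_iP_j=P_j\quad(i<j),\qquad G_iP_j=0\quad(i\le j-2).\tag{2.2}$$

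An antisymmetric kernel $\Gamma$ has *Pfaffian bound* $\kappa$ if
$$\big|\operatorname{Pf}\big((u_i,u_{i'})\Gamma(X_i,X_{i'})\big)_{i,i'\le2m}\big|\le\kappa^{2m}$$
for all $m$, all points $X_i$, and all real vectors $u_i$ of norm at most $1$. Pfaffian bounds add when kernels are added, by the expansion of the Pfaffian of a sum.

**Lemma 2.1.** *There are constants $C_0=C_0(p)\ge1$ and $C_1=C_1(p,M)$ with the following properties.*

1. *For $j\ge1$, $\ \sup_X\int w_j(X,Y)|P_j(X,Y)|\,dY\le C_0$ and $\ \sup_X\int\|\chi_j(X;\tau,\cdot)\|_{\ell^2}\,d\tau\le C_0/\ell_j$.*
2. *For $j\ge0$, $\ \sup_X\int w_j(X,Y)|G_j(X,Y)|\,dY\le C_1\ell_j$.*
3. *For $j\ge0$, the kernel $G_j$ has Pfaffian bound $C_0/\ell_j$.*

*Proof.* (1), (2): Let $j\ge1$, and rescale $(k_0,k\mp k_F)$ by $\ell_j$. The symbols of $\chi_j$ and $P_j$ then have supports in a fixed ball and uniformly bounded derivatives. Their kernels vanish unless $X$ and $Y$ have the same sublattice and the same index $\alpha$. In that case they have the form
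$$\sum_\pm e^{\pm ik_F\cdot(x-y)}q_\pm(X-Y),\qquad|\nabla^mq_\pm(X)|\le C(p)\,\ell_j^{-3-m}(1+|X|/\ell_j)^{-p-4}\quad(m=0,1),\tag{2.3}$$
where $q_\pm$ are smooth functions of three real variables. This gives (1). The same rescaling gives (2) for $j\ge1$, with a constant depending on $M$.

The kernel $G_0=\mathcal C-\chi_1\mathcal C$ is bounded. Its symbol is smooth, and its derivatives of positive order are $O(k_0^{-2})$ for large $k_0$. Hence $G_0$ decays faster than any power, which gives (2) for $j=0$.

(3): The symbol of $\mathcal C$ has norm $(D^*D)^{-1/2}$. Let $f_1,\dots,f_{2m}$ be even functions of $(k_0,k)$ with values in a real Hilbert space, and suppose that $\|f_i\|^2\le\chi_{j_i}$ with $j_i\ge1$. Gram's inequality and $\operatorname{Pf}^2=\det$ give
$$\big|\operatorname{Pf}\big([(f_i,f_{i'})\mathcal C](X_i,X_{i'})\big)\big|\le\prod_i\Big(C\int\chi_{j_i}(D^*D)^{-1/2}\,dk_0\,dk\Big)^{1/2}\le\prod_i\frac{C}{\ell_{j_i}},\tag{2.4}$$
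with absolute constants. This covers $G_j$ for $j\ge1$, and also $\chi_1\mathcal C$.

It remains to bound $\mathcal C$. By Wick's theorem, $\operatorname{Pf}((u_i,u_{i'})\mathcal C(X_i,X_{i'}))$ is a time-ordered ground-state expectation for the free system with one-particle operator $h\otimes1$. Its fields correspond to the vectors $\delta_{a_i}\otimes u_i$, and equal times are antisymmetrized. The fields and the semigroup are contractions, so $\mathcal C$ has Pfaffian bound $1$. (See [PS] for general bounds of this type.) $\square$

Part (1) implies, for both types of functionals,
$$\|F\circ P_j\|_{\nu,j}\le\|F\|_{C_0\nu,j}.\tag{2.5}$$

### 2.4. Time-ordered expectations

Fix a ground-state system. For $\tau_1>\dots>\tau_n$ set
$$\langle\psi(\tau_1,a_1)\cdots\psi(\tau_n,a_n)\rangle:=(\Omega,\gamma_{a_1}e^{-(\tau_1-\tau_2)H}\gamma_{a_2}\cdots e^{-(\tau_{n-1}-\tau_n)H}\gamma_{a_n}\Omega).$$
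Extend this antisymmetrically. If some times coincide, average over their orderings, with signs. We also allow one odd factor $b(\tau,a)$, which inserts the operator $b_a$ at time $\tau$.

A local observable $O$ is a linear combination of products of distinct $\gamma_a$. Replacing $\gamma_a$ by $\psi(0,a)$ turns it into a local functional with $\langle O\rangle=\omega(O)$.

The next lemma is the Schwinger–Dyson equation.

**Lemma 2.2.** *For every monomial $F$, every $j\ge0$ and every $Y$,*
$$\langle(g_j\psi)(Y)F\rangle=\int dX\,G_j(Y,X)\,\big\langle\partial_XF-(\partial_XV_0+b(X))F\big\rangle.\tag{2.6}$$

*Proof.* We may assume that the points of $F$ are distinct, since otherwise $F=0$. Put $f(\tau,a):=\langle\psi(\tau,a)F\rangle$. This function is bounded. Away from the times occurring in $F$, differentiation in $\tau$ inserts $[H,\gamma_a]$, so that
$$\partial_\tau f(X)=-\big\langle\big((h\psi)(X)+\partial_XV_0+b(X)\big)F\big\rangle.$$

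Let $\tau_0$ be a time occurring in $F$, and let $\hat F$ be the product of the $m$ operators at this time. The right and left limits of $f$ at $\tau_0$ contain $\gamma_a\hat F$ and $(-1)^m\hat F\gamma_a$ respectively. By the anticommutation relations, their difference is the left derivative of $\hat F$ and their mean is the antisymmetrized product. Thus $f$ takes its mean value at each jump, and
$$Df(X)=\langle\partial_XF-(\partial_XV_0+b(X))F\rangle$$
as measures.

Integrate this against $G_j(Y,X)$ and use $G_jD=g_j$. Integration by parts is exact for functions of locally bounded variation that take their mean values at jumps, even when the jumps coincide. Lemma 2.1 gives absolute convergence. $\square$

### 2.5. The low-energy fields

For $s\in[j,j+1)$ set
$$\chi_s:=\chi_j-(s-j)g_j,\qquad\ell_s:=\ell_j,\qquad w_s:=w_j,\qquad G_s:=G_j,\qquad\|\cdot\|_{\nu,s}:=\|\cdot\|_{\nu,j}.$$
Let $\xi_s(X)$, $s\ge0$, be further anticommuting symbols. Extend $\langle\cdot\rangle$ by making them independent of $\psi$ and $b$, with Pfaffian moments and covariance
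$$\langle\xi_r(X)\xi_s(Y)\rangle:=[\chi_s(1-\chi_r)\mathcal C](X,Y)\qquad(r\le s).$$
Define
$$\varphi_s:=\chi_s\psi+\xi_s .$$
Inside expectations we have $\varphi_0=\psi$ and, by (2.2),
$$P_j\varphi_s=\varphi_s\qquad(j\le s).\tag{2.7}$$

**Lemma 2.3.** *After enlarging $C_0=C_0(p)$, put $\kappa_s:=C_0/\ell_s$. In every ground-state system, each monomial $\Phi=\varphi_{s_1}(X_1)\cdots\varphi_{s_n}(X_n)$ satisfies*
$$|\langle\Phi\rangle|\le[\Phi],\qquad|\langle b(\tau,a)\Phi\rangle|\le\|b_a\|\,[\Phi],\qquad\text{where }[\Phi]:=\prod_{i=1}^n\kappa_{s_i}.$$

*Proof.* We split each field into three independent parts and bound the products of each part. Expanding $\Phi$ then adds the three constants.

The field $(\chi_s\psi)(X)$ is an integral over time of operators $\sum_af_a\gamma_a$. Since $\|e^{-\tau H}\|\le1$, (2.1) and Lemma 2.1 (1) bound its contribution by $C(p)/\ell_s$.

For $r\le s$, the symbol $\chi_s(1-\chi_r)$ equals $(f_r,f_s)$, where $f_s:=1_{[0,\chi_s]}-\chi_s\in L^2[0,1]$ and $\|f_s\|^2\le\chi_s$. Hence (2.4) bounds products of fields $\xi_s$ with $s\ge1$ by $\prod C/\ell_s$.

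For $s<1$ we may write $\xi_s=s\xi_1+\xi'_s$. Here $\xi'$ is independent of $(\xi_s)_{s\ge1}$ and has covariance $r(1-s)G_0$ for $r\le s\le1$. This is checked by inserting $\chi_s=1-s(1-\chi_1)$. The factor $r(1-s)$ is the inner product of $1_{[0,r]}-r$ and $1_{[0,s]}-s$, so Lemma 2.1 (3) bounds the products of $\xi'$. $\square$

## 3. The multi-scale integration

The objects in this section depend on $U$ but not on the ground-state system.

### 3.1. Estimation of a single-scale integration

Fix $j$ and omit it from the norms. Let $\Gamma$ be an antisymmetric kernel with Pfaffian bound $\kappa$ and with $\sup_X\int w_j|\Gamma(X,Y)|\,dY\le\beta$. Put
$$\Delta_\Gamma:=\frac12\iint dX\,dY\,\Gamma(X,Y)\,\partial_Y\partial_X .$$
Let $\mathcal E_\Gamma(F_1,\dots,F_m)$ be the sum of all partial Wick contractions of $F_1\cdots F_m$ that connect the $m$ factors. For extensive $V$, local $O$ and $t\in[0,1]$, define
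$$V[t]:=\sum_{m\ge1}\frac{(-1)^{m-1}}{m!}\mathcal E_{t\Gamma}(V,\dots,V),\qquad O[t]:=\sum_{m\ge0}\frac{(-1)^m}{m!}\mathcal E_{t\Gamma}(O,V,\dots,V).$$
Each term contains $m$ copies of $V$. Constant terms are discarded in $V[t]$ and kept in $O[t]$.

**Lemma 3.1.** *Assume that $q:=\beta\kappa^{-2}\|V\|_{5\kappa}\le1/2$ and $\|O\|_{5\kappa}<\infty$. Then both series converge, and the following hold.*

1. *$\|V[t]\|_{2\kappa}\le2\|V\|_{5\kappa}$ and $\|O[t]\|_{2\kappa}\le2\|O\|_{5\kappa}$.*
2. *Write $V=Q+I$, where $Q$ is the quadratic part. Let $Q[1]$ be the first series with $Q$ in place of $V$. Then*
$$\|V[1]-Q[1]\|_{2\kappa}\le2\|I\|_{5\kappa},\qquad\|Q[1]-Q\|_{2\kappa}\le q\|Q\|_{5\kappa}.$$
3. *In the norm $\|\cdot\|_\kappa$, and also for the constant term,*
$$\frac d{dt}O[t]=\Delta_\Gamma O[t]+\iint dX\,dY\,(\partial_XV[t])\,\Gamma(X,Y)\,\partial_YO[t].\tag{3.1}$$
*Moreover, if $O=\int f(X)\partial_XV\,dX$, then $O[t]=\int f(X)\partial_XV[t]\,dX$.*

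*Proof.* The tree formula ([BK], [AR], [SW]) reads
$$\mathcal E_\Gamma(F_1,\dots,F_m)=\sum_{\mathfrak t}\int d\mathsf P_{\mathfrak t}(u)\ e^{\frac12\sum_{i,i'}(u_i,u_{i'})\Delta^{ii'}}\prod_{\{i,i'\}\in\mathfrak t}\Delta^{ii'}\ F_1(\psi^1)\cdots F_m(\psi^m)\Big|_{\psi^1=\dots=\psi^m=\psi}.$$
Here $\mathfrak t$ runs over trees on $\{1,\dots,m\}$, $\mathsf P_{\mathfrak t}$ is a probability measure on $m$-tuples of real unit vectors, and $\Delta^{ii'}=\iint\Gamma(X,Y)\partial^{i'}_Y\partial^i_X$.

Let $m\ge2$ and let $F_2,\dots,F_m$ be extensive. Take the kernel of degree $n_i$ in $F_i$, and a tree with vertex degrees $d_i$. The tree derivatives act in $\prod n_i!/(n_i-d_i)!$ ways. By the Pfaffian bound, each remaining field contributes $\kappa$ if contracted and $2\kappa$ otherwise.

Root the tree at $F_1$ if $F_1$ is local. Otherwise root it at the factor containing the variable whose marginal is being estimated. The weight of the uncontracted points is at most the product of the weights of the kernels and of the tree lines. Integration from the leaves therefore gives $\beta^{m-1}\prod|F_i^{(n_i)}|$.

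There are $(m-2)!/\prod(d_i-1)!$ trees with these degrees. Also $\sum d_i=2(m-1)$ and
$$\sum_dd\binom nd(3\kappa)^{n-d}\kappa^d\le(5\kappa)^n .$$
It follows that
$$\|\mathcal E_{t\Gamma}(F_1,\dots,F_m)\|_{2\kappa}\le(m-1)!\,(\beta\kappa^{-2})^{m-1}\prod_i\|F_i\|_{5\kappa}.\tag{3.2}$$
For $m=1$ this follows directly from the Pfaffian bound. If $F_1$ is local, the same bound holds for the constant term produced by contractions.

Summing (3.2) proves (1) and the second bound in (2). For the first bound in (2), write $\mathcal E(V,\dots,V)-\mathcal E(Q,\dots,Q)$ as a telescoping sum of $m$ terms, each containing a factor $I$.

For (3), suppose first that $V$ and $O$ have finite degree, and fix the order in $V$. Differentiation in $t$ marks one contraction line. If removing this line leaves the graph connected, we obtain the first term of (3.1). Otherwise we obtain the second. The last assertion follows because $\partial_X$ commutes with contractions. By (3.2) these identities, with (3.1) in integrated form, extend to the full series. The factors of $n$ produced by derivatives are absorbed by passing from $2\kappa$ to $\kappa$. $\square$

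### 3.2. Invariance and the quadratic terms

Let $\mathcal G$ be the group generated by translations of time, translations of $\mathbb L$, permutations of $(x_1,x_2,x_3)$, and sign changes of two of the four components $\alpha$. It leaves $V_0$, $h$, $G_j$ and $P_j$ invariant.

**Lemma 3.2.** *If $Q$ is a $\mathcal G$-invariant quadratic extensive functional and $0\le i<j$, then*
$$|(Q\circ P_j)^{(2)}|_j\le C(p,M)\,\frac{\ell_i}{\ell_j}\,|Q^{(2)}|_i .$$

*Proof.* The sign changes show that the kernel is diagonal in $\alpha$. Fix $\alpha$. We claim that the kernel annihilates the time-independent functions
$$u_A^\pm=e^{\pm ik_F\cdot x}1_A,\qquad u_B^\pm=e^{\pm ik_F\cdot x}1_B .$$
By translation invariance it preserves the span of $u_A^+,u_B^+$, and likewise that of $u_A^-,u_B^-$. A cyclic permutation of the coordinates fixes $u_B^\pm$ and multiplies $u_A^\pm$ by a non-trivial cube root of unity. Hence all four functions are eigenfunctions.

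The transposition $x_2\leftrightarrow x_3$ shows that $u_A^+$ and $u_A^-$ have the same eigenvalue. Antisymmetry of the kernel shows that they have opposite eigenvalues. The same applies to $B$, which proves the claim.

Now use (2.3) for $P_j$. Let $Y^*$ be a point on the sublattice of $X$ with $|Y^*-Y|\le1$. By the claim,
$$(P_jQ^{(2)})(X,Y)=\sum_\pm\int e^{\pm ik_F\cdot(x-x')}\big(q_\pm(X-X')-q_\pm(X-Y^*)\big)\,Q^{(2)}(dX',Y),$$
where $X'$ runs over the sublattice and component of $X$. Put $r=|X'-Y|$. By (2.3), the integral over $X$ of $w_j(X,Y)|q_\pm(X-X')-q_\pm(X-Y^*)|$ is at most
$$C(p)\min\Big\{1,\frac{1+r}{\ell_j}\Big\}\Big(1+\frac r{\ell_j}\Big)^p\le C(p,M)\frac{\ell_i}{\ell_j}\Big(1+\frac r{\ell_i}\Big)^p .$$
The last inequality is checked separately for $r\le\ell_j$ and $r>\ell_j$, using $\ell_i\ge1/M$. The second factor $P_j$ costs at most $C_0$. $\square$

### 3.3. The iteration

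Since $C_0$ does not depend on $M$, we can fix $M$ so that
$$M^{\delta/2}\ge4(3C_0)^4.\tag{3.3}$$
From now on, constants $C$ depend only on $\delta$ unless stated otherwise.

Start from $V_0$ and from a local functional $O_0$ with $\|O_0\|_{5\kappa_0,0}<\infty$. Given $V_j$ and $O_j$, apply Subsection 3.1 with $\Gamma=G_j$, $\kappa=\kappa_j$, $\beta=C_1\ell_j$ and $V=V_j$. Set
$$V_s:=V_j[s-j],\qquad O_s:=O_j[s-j]\qquad(j\le s<j+1),$$
$$V_{j+1}:=V_j[1]\circ P_{j+1},\qquad O_{j+1}:=O_j[1]\circ P_{j+1}.$$

**Proposition 3.3.** *For sufficiently small $|U|$ these functionals are defined for all $s\ge0$, and*
$$\|V_s\|_{2\kappa_s,s}\le C|U|\,\ell_s^{-3},\qquad\|O_s\|_{2\kappa_s,s}\le C\,\ell_s^{-m+\delta/2}\,\|O_0\|_{5\kappa_0,0}.\tag{3.4}$$
*Here $m=2$ if $O_0$ is even and $m=1$ if $O_0$ is odd.*

*Proof.* Suppose that all non-constant terms of $F$ have degree at least $m$. Then (2.5) gives
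$$\|F\circ P_{j+1}\|_{5\kappa_{j+1},j+1}\le(3C_0/M)^m\|F\|_{2\kappa_j,j}.\tag{3.5}$$
Write $V_j=Q_j+I_j$, where $Q_j$ is the quadratic part, and put
$$\eta_j:=\ell_j^3\|Q_j\|_{5\kappa_j,j},\qquad\iota_j:=\ell_j^3\|I_j\|_{5\kappa_j,j}.$$
Then $\eta_0=0$ and $\iota_0\le C|U|$. The parameter $q$ of Lemma 3.1 at step $j$ is at most $C_1(\eta_j+\iota_j)$. Assume inductively that this is at most $1/2$ up to step $j$.

The functional $Q_j[1]$ is quadratic. Hence Lemma 3.1 (2), (3.5) with $m=4$, and (3.3) give
$$\iota_{j+1}\le2(3C_0)^4M^{-1}\iota_j\le\iota_j/2.\tag{3.6}$$

Next put $Q_j':=Q_j[1]-Q_j$, and let $Q_j''$ be the quadratic part of $V_j[1]-Q_j[1]$. Then
$$Q_{j+1}=(Q_j+Q_j'+Q_j'')\circ P_{j+1}.$$
The kernel of $Q_i'$ is a sum of convolution chains, each containing a factor $G_i$. Scalar multipliers commute with translation-invariant kernels. Thus (2.2) gives $Q_i'\circ P_{j+1}=0$ for $i<j$, and
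$$Q_{j+1}=\Big(Q_j'+\sum_{i=0}^jQ_i''\Big)\circ P_{j+1}.$$
Each $Q_i''$ is $\mathcal G$-invariant, and $|(Q_i'')^{(2)}|_i\le\iota_i/\ell_i$ by Lemma 3.1 (2). Apply Lemma 3.2 to these terms, and Lemma 3.1 (2) and (3.5) to $Q_j'$. We obtain
$$\eta_{j+1}\le C_2\Big(\sum_{i=0}^j\iota_i+(\eta_j+\iota_j)\eta_j\Big)$$
with $C_2=C_2(\delta)$. By (3.6) the sum is at most $2\iota_0$. For small $\iota_0$, the bound $\eta_j\le3C_2\iota_0$ therefore implies $\eta_{j+1}\le3C_2\iota_0$, and the induction closes.

The first bound in (3.4) now follows from Lemma 3.1 (1). The same lemma, (3.5) and (3.3) give
$$\|O_{j+1}\|_{5\kappa_{j+1},j+1}\le M^{-m+\delta/2}\|O_j\|_{5\kappa_j,j},$$
which proves the second bound. $\square$

## 4. Comparison of ground states

Fix a ground-state system and define
$$\rho_s(X):=(\partial_XV_s)(\varphi_s)-(\partial_XV_0)(\psi).$$
A monomial $\Phi$ is called *$s$-admissible* if it contains only fields $\varphi_{s'}$ with $s'\ge s$.

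**Lemma 4.1.** *If $\Phi$ is $s$-admissible, then*
$$\big\langle(O_s(\varphi_s)-O_0(\psi))\Phi\big\rangle=\int_0^sdr\iint dX\,dY\,G_r(X,Y)\,\big\langle(\rho_r(X)-b(X))\,(\partial_YO_r)(\varphi_r)\,\Phi\big\rangle.\tag{4.1}$$

*Proof.* Let $j<r<\min\{j+1,s\}$, and let $F$ be a fixed monomial. Since $d\chi_r/dr=-g_j$, the derivative of $\langle F(\varphi_r)\Phi\rangle$ consists of three kinds of terms.

(a) One field $\varphi_r(Y)$ of $F$ is replaced by $-(g_j\psi)(Y)$.

(b) Two fields of $F$ are contracted with the kernel $\frac d{dr}\chi_r(1-\chi_r)\mathcal C=(2\chi_r-1)G_j$.

(c) A field of $F$ and a field $\varphi_{s'}$ of $\Phi$ are contracted with the kernel $\frac d{dr}\chi_{s'}(1-\chi_r)\mathcal C=\chi_{s'}G_j$.

Apply Lemma 2.2 to (a). The first term on the right of (2.6) contracts the replaced field with each other field $\varphi_{s'}$, with kernel $-\chi_{s'}G_j$. The contractions with $\Phi$ cancel (c). Each pair inside $F$ occurs twice, so the kernel in (b) becomes $(2\chi_r-1)G_j-2\chi_rG_j=-G_j$. Using the antisymmetry of $G_j$ in the remaining term, we get
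$$\frac d{dr}\langle F(\varphi_r)\Phi\rangle=-\langle(\Delta_{G_j}F)(\varphi_r)\Phi\rangle-\iint dX\,dY\,G_j(X,Y)\big\langle(\partial_XV_0(\psi)+b(X))\,(\partial_YF)(\varphi_r)\,\Phi\big\rangle.$$

By Lemma 2.3, this extends to local $F$ with $\|F\|_{2\kappa_j,j}<\infty$. Take $F=O_r$ and add the contribution (3.1) of its own dependence on $r$. The terms containing $\Delta_{G_j}$ cancel, and the rest is the integrand in (4.1). Finally, $\langle O_r(\varphi_r)\Phi\rangle$ is continuous at integer $r$ by (2.7). $\square$

*Proof of Theorem 1.4.* Let $N\ge1$ be the largest integer with $\ell_N\le R^{1-\delta/4}$. For $X=(\tau,x,\alpha)$ define
$$\theta(X):=\big(1+(R-|x-z|)_+/\ell_N\big)^{-p}.$$
This function attains its positive minimum at $Z$, and
$$\theta(X)\le w_r(X,Y)\,\theta(Y)\qquad(r\le N).\tag{4.2}$$
The assumptions on the defect give
$$\|b_{x\alpha}\|\le K'\theta(X),\qquad K':=2\big(K+\varepsilon/\theta(Z)\big).\tag{4.3}$$

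For $s\le N$, let $J(s)$ be the supremum of
$$\frac1{\ell_r\,\theta(Y)\,[\Phi]}\Big|\int dX\,G_r(X,Y)\big\langle(\rho_r(X)-b(X))\Phi\big\rangle\Big|\tag{4.4}$$
over $r\le s$, all $Y$, and all $r$-admissible $\Phi$. The function $J$ is non-decreasing. It is finite by Lemmas 2.1 and 2.3 and Proposition 3.3.

In (4.1), each monomial of $(\partial_YO_r)(\varphi_r)\Phi$ is $r$-admissible. Therefore
$$\big|\big\langle(O_s(\varphi_s)-O_0(\psi))\Phi\big\rangle\big|\le[\Phi]\int_0^sdr\,J(r)\,\ell_r\sum_{n\ge1}n\kappa_r^{n-1}\int\theta(Y_1)\,d|O_r^{(n)}|(Y_1,\dots,Y_n).\tag{4.5}$$

We first use (4.5) to bound $J$ itself. Fix $s\le N$ and $Y$, and take
$$O_0:=\int dX\,G_s(X,Y)\,\partial_XV_0 .$$
By Lemma 3.1 (3), and because $P_iG_s=G_s$ for $i\le s$, we have $O_r=\int dX\,G_s(X,Y)\partial_XV_r$ for all $r\le s$. Thus the left side of (4.5) is $|\int dX\,G_s(X,Y)\langle\rho_s(X)\Phi\rangle|$. Applying (4.2) twice, and using Lemma 2.1 (2), the inequality $n(n+1)\le2^{n+1}$ and (3.4), we find
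$$\sum_{n\ge1}n\kappa_r^{n-1}\int\theta(Y_1)\,d|O_r^{(n)}|\le C_1\ell_s\,\theta(Y)\,\kappa_r^{-2}\|V_r\|_{2\kappa_r,r}\le C|U|\,\frac{\ell_s}{\ell_r}\,\theta(Y).$$
By Lemma 2.3, (4.2) and (4.3), the term $b(X)$ contributes at most $C_1K'$ to (4.4). Hence
$$J(s)\le C_1K'+C|U|\int_0^sJ(r)\,dr .$$
Choose $U_0$ so small that $e^{CU_0}\le M^{1/2}$. Gronwall's inequality then gives
$$J(N)\le C_1K'M^{N/2}\le CK'\ell_N^{1/2}.$$

Now take $O_0=O$, $s=N$ and $\Phi=1$ in (4.5). In the rest of the proof constants may depend on $r_0$, and $\|O_0\|_{5\kappa_0,0}\le C\|O\|$. By (4.2) and (3.4), the sum over $n$ in (4.5) is at most
$$\theta(Z)\,\kappa_r^{-1}\|O_r\|_{2\kappa_r,r}\le C\theta(Z)\,\ell_r\|O\| .$$
We have $N\le C\ell_N^{1/2}$ and $\theta(Z)\le(\ell_N/R)^p\le R^{-5}$. Therefore
$$|\langle O_N(\varphi_N)\rangle-\omega(O)|\le C\ell_N^3K'\theta(Z)\|O\|\le C\big(KR^{-2}+\varepsilon R^3\big)\|O\| .$$
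On the other hand, Lemma 2.3 and (3.4) give
$$|\langle O_N(\varphi_N)\rangle-O_N^{(0)}|\le C\ell_N^{-m+\delta/2}\|O\|\le CR^{-m+\delta}\|O\|,$$
with $m=2$ for even $O$ and $m=1$ for odd $O$. The number $O_N^{(0)}$ is the same for both systems. The theorem follows from the triangle inequality. $\square$

*Proof of Corollary 1.5.* Ground states exist by compactness. The GNS representation of a ground state is a ground-state system with zero defect [BR, Proposition 5.3.19]. Let $R\to\infty$ in Theorem 1.4. $\square$

## 5. Application to zigzag edges

### 5.1. The flakes and the half-plane

*Proof of Theorem 1.1 (1), (2).* By Lemma A.2, $\omega_n$ minimizes the energy on the whole Fock space. The same holds for its image under the exchange of $\uparrow$ and $\downarrow$. The defects of these two systems are bounded by an absolute constant, and they vanish at sites $y$ with $d(y)\ge2$.

If $d(x)\ge3$, apply Theorem 1.4 with $z=x$, $O=S^3_x$, radius $d(x)-2$ and $\varepsilon=0$. The two expectations have opposite signs, so (1) follows. For $d(x)<3$ the bound is trivial.

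For each $r$, at most $Cn$ sites satisfy $d(x)=r$. Since $\omega_n(S^3(T_n))=(n-1)/2$, part (1) gives
$$\Big|\omega_n(S^3(\partial_RT_n))-\frac{n-1}2\Big|\le CnR^{-1+\delta}.\tag{5.1}$$
This proves (2). $\square$

*Proof of Corollary 1.3.* Extend $\omega_n$ to the half-plane by leaving the other sites empty. For a local observable $O$, average the expectations of its translates by $k(e_2-e_3)$, $1\le k\le n$. Let $\omega$ be any weak-$*$ limit point of these averaged states. It is invariant under translations along the edge. For all but a bounded number of translates, the commutator with $H_{T_n}$ equals the commutator with the half-plane Hamiltonian. Hence $\omega$ is a ground state.

The pointwise bound follows from Theorem 1.1 (1). Since $\omega_n$ is unique, it is invariant under permutations of $(x_1,x_2,x_3+n)$, so the three sides carry the same spin. Consequently $\sum_{x_2=0,\ 0\le x_1<R}\omega(S_x^3)$ is the limit of $\omega_n(S^3(\partial_RT_n))/(3n)$ along the chosen subsequence. Use (5.1) and let $R\to\infty$. $\square$

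*Proof of Theorem 1.1 (3), (4).* Let $U_k\downarrow0$. For each $k$, carry out the preceding construction along a subsequence that realizes $\mu_0(U_k)$. In the resulting state, each outermost atom has $S^3$-expectation $\mu_0(U_k)$.

Any weak-$*$ limit point of these states is a ground state of the half-plane at $U=0$. The summable bound in Corollary 1.3 is uniform in $U$, so the limit still carries spin $1/6$ per unit cell. By Lemma B.1, $\mu_0(U_k)\to\frac{\sqrt3}{2\pi}-\frac16$. This number exceeds $1/10$, and (3) follows after decreasing $U_0$.

The operator $\sum_{x,y\in\partial_0T_n}\mathbf S_x\cdot\mathbf S_y$ commutes with spin rotations. Its expectation is therefore the same throughout the ground-state multiplet. In $\omega_n$ it is at least $\omega_n(S^3(\partial_0T_n))^2$. This proves (4). $\square$

### 5.2. The ribbons

We compare the energy gained from the edge field in the ribbon with that in a flake. For this we switch off the interaction in the middle of both systems and then exchange their edges.

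*Proof of Theorem 1.2.* Let $L\ge3W$, and let $n\in\{W+L,W+L+1\}$ be odd. Then $\Lambda=\Lambda_{W,L}\subset T_n$. Write $\mathsf M:=S^3(\partial_R\Lambda)$.

Let $H^1:=H_\Lambda$. Let $H^2$ be $H_{T_n}$ with the hopping removed on the $2W$ bonds that join $\Lambda$ to sites with $x_2\notin[1,L]$. In $H^2$, the set $\Lambda$ is attached to the rest of the flake only through its row $x_1=W-1$.

Let $u(r)$ equal $U$ outside $(W/4,3W/4)$, vanish on $[3W/8,5W/8]$, and be linear in between. For $v\in[0,U]$, obtain $H^i(\lambda,v)$ from $H^i-\lambda\mathsf M$ by changing the coupling at each $x\in\Lambda$ to $\max\{u(x_1),v\}$. Let $E^i(\lambda,v)$ be its lowest eigenvalue on Fock space.

*Step 1: switching off the interaction.* Let $\lambda\in[0,1]$. The function $v\mapsto E^i(\lambda,v)$ is Lipschitz. For almost every $v$,
$$\partial_vE^i(\lambda,v)=\sum_{x\in\Lambda:\ u(x_1)<v}\omega^i(\mathsf v_x),$$
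where $\omega^i$ is a ground state of $H^i(\lambda,v)$. Call the rows with $u(x_1)<v$ active. They form an interval inside $(W/4,3W/4)$, on which the coupling equals $v$.

Let $x$ lie in an active row, with $W<x_2\le L-W$. Let $r$ be its distance from the nearest inactive row, and put $R_1:=W^{1/6}$. We apply Theorem 1.4 at $x$, with reference coupling $v$ and with the following radius.

- If $r\ge4R_1$, take radius $r/4$ and $\varepsilon=0$.
- If $r<4R_1$, take radius $R_1$ and $\varepsilon\le CR_1/W$.

In both cases the ball and its neighbors lie in $\Lambda$ and avoid the field. The defects are bounded everywhere by an absolute constant. Since $\delta\le1/2$, the sum of $|\omega^1(\mathsf v_x)-\omega^2(\mathsf v_x)|$ over the active sites with a given $x_2$ is at most
$$C\sum_{r\ge4R_1}r^{-3/2}+CR_1\big(R_1^{-3/2}+R_1^4/W\big)\le CW^{-1/12}.$$
The remaining $O(W^2)$ sites are bounded trivially. Integration in $v$ gives
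$$\big|(E^1-E^2)(\lambda,U)-(E^1-E^2)(\lambda,0)\big|\le C\big(LW^{-1/12}+W^2\big).\tag{5.2}$$

*Step 2: exchanging the edges.* Realize $H^1$ and $H^2$ with two mutually anticommuting families $c$ and $c'$. Let $\vartheta(r)$ equal $\pi/2$ for $r\le3W/8$, vanish for $r\ge5W/8$, and be linear in between. We use a slow twist in the manner of [LSM]. Set
$$\mathcal U_\pm:=\exp\Big(\pm\sum_{x\in\Lambda}\sum_\sigma\vartheta(x_1)\big(c^*_{x\sigma}c'_{x\sigma}-c'^*_{x\sigma}c_{x\sigma}\big)\Big).$$
Where $\vartheta=\pi/2$, these unitaries exchange the even terms of the two systems. In particular they move the field from one system to the other. Where $0<\vartheta<\pi/2$, the Hamiltonians with $v=0$ contain only hopping terms.

On a bond $\{x,y\}\subset\Lambda$, conjugation multiplies the sum of the two hopping terms by $\cos(\vartheta(x_1)-\vartheta(y_1))$ and adds a term that is odd in the sign $\pm$. There are $O(LW)$ bonds, and the angle differences are $O(1/W)$. Hence
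$$\Big\|\frac12\sum_\pm\mathcal U_\pm^*\big(H^1(\lambda,0)+H^2(0,0)\big)\mathcal U_\pm-\big(H^1(0,0)+H^2(\lambda,0)\big)\Big\|\le\frac{CL}W .$$
Evaluating this in a ground state of $H^1(0,0)+H^2(\lambda,0)$ yields
$$E^1(\lambda,0)+E^2(0,0)\le E^1(0,0)+E^2(\lambda,0)+CL/W.\tag{5.3}$$

*Step 3: conclusion.* Combine (5.3) with (5.2) for the fields $\lambda$ and $0$. This gives
$$E^1(\lambda,U)-E^1(0,U)\le E^2(\lambda,U)-E^2(0,U)+C\big(LW^{-1/12}+W^2\big).$$
By Lemma A.2 and the variational principle, the left side is at least $-\lambda\,\omega_{W,L,\lambda}(\mathsf M)$. Since $\|H^2-H_{T_n}\|\le CW$, the trial state $\omega_n$ gives
$$E^2(\lambda,U)-E^2(0,U)\le-\lambda\,\omega_n(\mathsf M)+CW .$$
The symmetry of the flake gives $\omega_n(\mathsf M)=\frac13\omega_n(S^3(\partial_RT_n))+O(W^2)$. Divide by $\lambda L$ and let $L\to\infty$. $\square$

## Appendix A. Lieb's theorem and the half-filled sector

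**Theorem A.1** ([L, Theorem 2]). *Let $U>0$, and let $\Lambda$ be finite and connected with $|\Lambda|$ even. Then the half-filled ground states of $H_\Lambda$ form a single multiplet of spin $\frac12\big||\Lambda\cap A|-|\Lambda\cap B|\big|$.*

The next lemma is a standard consequence of the spin-reflection argument of [L]. We include its proof.

**Lemma A.2.** *Let $\Lambda$ be finite, $U\ge0$ and $f_x\in\mathbb R$. The lowest eigenvalue of $H_\Lambda-\sum_xf_xS_x^3$ on Fock space is attained with $|\Lambda|$ electrons.*

*Proof.* Replace $c_{x\downarrow}$ by $c^*_{x\downarrow}$ on $A$ and by $-c^*_{x\downarrow}$ on $B$. The half-filled sector becomes the sector $N_\uparrow=N_\downarrow$. Identify a vector with a matrix $\Psi$ on the spinless Fock space. Its energy becomes
$$E(\Psi)=\operatorname{Tr}(\mathsf T\Psi\Psi^*)+\operatorname{Tr}(\mathsf T\Psi^*\Psi)-U\sum_x\operatorname{Tr}(\Psi^*\mathsf n_x\Psi\mathsf n_x),$$
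where $\mathsf n_x=n_x-\frac12$, and $\mathsf T$ is real, symmetric and conserves the particle number.

Choose a minimizer with definite $N_\uparrow$ and $N_\downarrow$, with singular value decomposition $\Psi=\sum_is_iu_iv_i^*$. Then
$$\operatorname{Tr}(\Psi^*\mathsf n_x\Psi\mathsf n_x)\le\frac12\sum_{i,i'}s_is_{i'}\big(|(u_i,\mathsf n_xu_{i'})|^2+|(v_i,\mathsf n_xv_{i'})|^2\big).$$
Thus $2E(\Psi)\ge E((\Psi\Psi^*)^{1/2})+E((\Psi^*\Psi)^{1/2})$. Both matrices on the right have the same norm as $\Psi$ and satisfy $N_\uparrow=N_\downarrow$. $\square$

## Appendix B. The non-interacting half-plane

**Lemma B.1.** *Let $\omega$ be a ground state of the half-plane at $U=0$. Suppose that $\sum_{x_2=0}\omega(S_x^3)$ converges absolutely to $1/6$. Then for $x\in A$ with $x_2=0$,*
$$\omega(S_x^3)=\frac1{4\pi}\int_{2\pi/3}^{4\pi/3}\Big(1-4\cos^2\frac k2\Big)\Big(2\cos\frac k2\Big)^{2x_1}dk.\tag{B.1}$$
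*For $x_1=0$ this equals $\frac{\sqrt3}{2\pi}-\frac16$.*

*Proof.* Let $\mathsf t$ be the hopping operator of the half-plane, and let $\Pi$ be the projection onto its kernel. Let $\varrho_\sigma$ be the one-particle density matrix of $\omega$ for spin $\sigma$, so that $0\le\varrho_\sigma\le1$.

The ground-state inequality for annihilation and creation operators gives $-\varrho_\sigma\mathsf t\ge0$ and $(1-\varrho_\sigma)\mathsf t\ge0$. Hence $\varrho_\sigma$ commutes with $\mathsf t$, vanishes on its positive spectral subspace, and equals $1$ on its negative spectral subspace. It follows that $\varrho_\uparrow-\varrho_\downarrow\le\Pi$, and so
$$\omega(S_x^3)\le\Pi(x,x)/2.\tag{B.2}$$

After Fourier transformation in $x_2$, a zero mode satisfies
$$f_A(r+1)=-(1+e^{ik})f_A(r),\qquad(1+e^{-ik})f_B(r)=-f_B(r-1),\qquad f_B(-1)=0,$$
where $r=x_1\ge0$. For almost every $k$ this forces $f_B=0$. A non-zero $f_A$ is square summable exactly when $2\pi/3<k<4\pi/3$. These are the edge states of [FWNK].

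Therefore $\Pi(x,x)/2$ vanishes on $B$ and equals the right side of (B.1) on $A$. Its sum over $\{x_2=0\}$ is $1/6$. By the hypothesis, (B.2) must be an equality at every such site. $\square$
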